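# A short proof of the product theorem for link-indecomposable components of Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a Hopf algebra over an arbitrary field whose coradical is a Hopf subalgebra. K. Li proved that the link-indecomposable component $H_{(1)}$ is a Hopf subalgebra, that $H_{(C)}=CH_{(1)}=H_{(1)}C$ for every simple subcoalgebra $C$, and that products of components are governed by products of simple subcoalgebras. We give a short elementary proof. The product of any subcoalgebra with a coalgebra direct summand of $H$ is again a direct summand, and we show this by writing down its complement. The same argument determines exactly which Hopf algebras with bijective antipode satisfy Li's conclusions.

## 1. Introduction

Let $H$ be a Hopf algebra over a field $k$, with antipode $S$ and coradical $H_0$. It has the *dual Chevalley property* if $H_0$ is a Hopf subalgebra. For a simple subcoalgebra $C$, let $H_{(C)}$ be the link-indecomposable component containing $C$, and put $H_{(1)}=H_{(k1)}$. Products of subspaces are linear spans of products.

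**Theorem A** (Li [Li, Theorem 1.1]). *Let $H$ be a Hopf algebra over an arbitrary field with the dual Chevalley property. Let $C,D$ be simple subcoalgebras. Then:*

1. *$H_{(C)}=CH_{(1)}=H_{(1)}C$;*
2. *$H_{(C)}H_{(D)}\subseteq\sum_{E\subseteq CD}H_{(E)}$, where $E$ runs over the simple subcoalgebras of $CD$;*
3. *$H_{(1)}$ is a Hopf subalgebra.*

### Previous work

The pointed case is due to Montgomery [M2, Theorem 3.2]. In that case $H_{(1)}$ is also normal. Yu, Li and Liu showed that normality can fail under the dual Chevalley property [YLL, Example 6.1].

Li proves Theorem A in two stages. The first gives (2) and (3) over an algebraically closed field, using multiplicative and primitive matrices and coradical orthonormal idempotents. The second gives (1) and descends to an arbitrary field. It uses Masuoka's description of $H$ as a smash coproduct and the semisimplicity of a category of relative Hopf bicomodules. That semisimplicity rests on faithful flatness theorems of Chirvasitu and of Masuoka and Wigner.

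Recently Yu [Y, Section 3] obtained the corresponding description of the components for coquasi-Hopf algebras over an algebraically closed field, after describing the link quiver in terms of the Grothendieck ring of $H_0$. We treat only Hopf algebras here.

### What is new

Call a subcoalgebra $U$ a *summand* if $H=U\oplus V$ for some subcoalgebra $V$. Our main step is that, under the dual Chevalley property, such a decomposition and an arbitrary subcoalgebra $X$ give another decomposition into subcoalgebras:

$$H=S(X)U\ \oplus\ \{h\in H: Xh\subseteq V\}.$$

Write $[Y]$ for the smallest summand containing a subcoalgebra $Y$. The decomposition immediately gives

$$X[Y]=[XY]=[X]Y\qquad\text{for all subcoalgebras }X,Y. \tag{$*$}$$

Each part of Theorem A, with equality in (2), follows from $(*)$ in a line or two.

The proof occupies Section 3. It works directly over $k$ and in any dimension. It needs no matrices, quivers, Hopf modules, smash coproducts, flatness or field extensions, and it never examines an individual link.

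The method also yields a necessary and sufficient condition, which to my knowledge is new. Two simple subcoalgebras are *linked* if they lie in the same component.

**Theorem B.** *For a Hopf algebra $H$ with bijective antipode over any field, the following are equivalent.*

- *(i) If $C,D$ are simple subcoalgebras with $1\in S(C)D$, then $C$ and $D$ are linked.*
- *(ii) Formula $(*)$ holds.*
- *(iii) Conclusions (1)–(3) of Theorem A hold.*
- *(iv) $CH_{(1)}\subseteq H_{(C)}$ for every simple subcoalgebra $C$.*

Theorem B is proved in Section 4 and is not needed for Theorem A.

## 2. Background

We write $\Delta(h)=\sum h_1\otimes h_2$. Intersections and products of subcoalgebras are subcoalgebras. So are their images under $S$, and under $S^{-1}$ when it exists. We use three standard facts about an arbitrary coalgebra $Z$.

**(F1)** Every nonzero subcoalgebra contains a simple subcoalgebra. If $Z=\bigoplus_i Z^i$ is a direct sum of subcoalgebras, then $Y=\bigoplus_i(Y\cap Z^i)$ for every subcoalgebra $Y$. Indeed, the projections satisfy $p_i(z)=\sum z_1\,\varepsilon(p_i(z_2))$, so they preserve $Y$.

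**(F2)** A *coalgebra filtration* of $Z$ is a chain of subspaces $F_0\subseteq F_1\subseteq\cdots$ with union $Z$ and $\Delta(F_n)\subseteq\sum_i F_i\otimes F_{n-i}$. The coradical filtration $(Z_n)$ is one, and every coalgebra filtration satisfies $Z_0\subseteq F_0$ [M1, Theorem 5.2.2 and Lemma 5.3.4].

**(F3)** $Z$ is the direct sum of its link-indecomposable components, and no component is a direct sum of two nonzero subcoalgebras ([SM]; [M2, Section 2]; [R, Section 4.8]).

By (F1) and (F3), the summands of $H$ are exactly the sums of components. The smallest summand containing $Y$ therefore exists, and it is the sum of the components that meet $Y$ nontrivially:

$$[Y]=\sum_{E\subseteq Y,\ E\text{ simple}}H_{(E)}. \tag{2.1}$$

In particular $[C]=H_{(C)}$ for simple $C$.

We also use the well-known fact that the dual Chevalley property makes $S$ bijective. A proof is included in the appendix. Thus $H^{\mathrm{op}}$ and $H^{\mathrm{cop}}$ are then Hopf algebras with antipode $S^{-1}$, and both have the dual Chevalley property.

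## 3. Proof of Theorem A

The first lemma is a form of the classical orthogonality relations for cosemisimple Hopf algebras [La]. It does not use bijectivity of $S$.

**Lemma 1.** *Let $H$ have the dual Chevalley property. If $U,V$ are subcoalgebras with $U\cap V=0$, then $1\notin S(U)V$.*

*Proof.* The subspaces $\sum_{i+j=n}S(U_i)V_j$ form a coalgebra filtration of $S(U)V$. By (F2), it suffices to show that $1\notin S(U_0)V_0$.

Define a linear form $\lambda$ on $H_0$ by $\lambda(1)=1$ and $\lambda=0$ on every simple subcoalgebra other than $k1$. Then $\lambda(a)1=\sum\lambda(a_1)a_2$ for all $a\in H_0$. By hypothesis $S(U_0)V_0\subseteq H_0$, so for $u\in U_0$ and $v\in V_0$ we have

$$\sum u_1\,\lambda\big(S(u_2)v\big)=\sum \lambda\big(S(u_3)v_1\big)\,u_1S(u_2)v_2=\sum\lambda\big(S(u)v_1\big)\,v_2 .$$

This element lies in $U\cap V=0$. Applying $\varepsilon$ gives $\lambda(S(u)v)=0$. Thus $\lambda$ vanishes on $S(U_0)V_0$, whereas $\lambda(1)=1$. ∎

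**Lemma 2.** *Let $H$ be a Hopf algebra with bijective antipode. Let $H=U\oplus V$ be a decomposition into subcoalgebras such that*

$$1\notin S(U)V\qquad\text{and}\qquad 1\notin S^{-1}(U)V. \tag{3.1}$$

*For every subcoalgebra $X$, the subspace $N=\{h\in H: Xh\subseteq V\}$ is a subcoalgebra, and $H=S(X)U\oplus N$.*

*Proof.* Put $P=S(X)U$ and $Q=S^{-1}(X)U$. For $x\in X$ and $h\in H$, the antipode axioms give

$$
\begin{aligned}
\sum h_1\otimes xh_2&=\sum\big(S(x_1)\otimes 1\big)\,\Delta(x_2h),\\
\sum xh_1\otimes h_2&=\sum\big(1\otimes S^{-1}(x_2)\big)\,\Delta(x_1h).
\end{aligned}
\tag{3.2}
$$

We use the following observation and its mirror image. If $A$ is a subspace and $\sum h_1\otimes xh_2\in A\otimes H+H\otimes V$ for all $x\in X$, then $\Delta(h)\in A\otimes H+H\otimes N$. To see this, pass to $(H/A)\otimes H$ and expand in a basis of $H/A$.

*Step 1: coproducts.* If $h\in N$, the right sides of (3.2) lie in $H\otimes V$ and $V\otimes H$, respectively. Hence $\Delta(h)\in(H\otimes N)\cap(N\otimes H)=N\otimes N$, so $N$ is a subcoalgebra.

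For arbitrary $h$, the right sides lie in $P\otimes H+H\otimes V$ and $V\otimes H+H\otimes Q$, respectively, because $\Delta(H)\subseteq U\otimes U+V\otimes V$. Hence

$$\Delta(H)\subseteq P\otimes H+H\otimes N,\qquad \Delta(H)\subseteq N\otimes H+H\otimes Q. \tag{3.3}$$

*Step 2: $P\cap N=Q\cap N=0$.* A nonzero subcoalgebra $Z$ contains an element $z$ with $\varepsilon(z)=1$. So $1=\sum S(z_1)z_2=\sum S^{-1}(z_2)z_1$ lies in both $S(Z)Z$ and $S^{-1}(Z)Z$. On the other hand,

$$S(Q)N=S(U)XN\subseteq S(U)V,\qquad S^{-1}(P)N=S^{-1}(U)XN\subseteq S^{-1}(U)V.$$

By (3.1), the subcoalgebras $Q\cap N$ and $P\cap N$ must be zero.

*Step 3: $H=P+N$.* Since $Q\cap N=0$, there is a linear form $f$ on $H$ that equals $\varepsilon$ on $N$ and vanishes on $Q$. For every $h\in H$,

$$h=\sum h_1\,(\varepsilon-f)(h_2)+\sum h_1\,f(h_2).$$

By the two inclusions in (3.3), the first sum lies in $P$ and the second lies in $N$. ∎

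**Proof of $(*)$.** Let $H$ have the dual Chevalley property. Lemma 1, applied to $H$ and to $H^{\mathrm{cop}}$, shows that every decomposition $H=U\oplus V$ into subcoalgebras satisfies (3.1). Let $X,Y$ be subcoalgebras. We apply Lemma 2 twice.

- Take $U=[Y]$, with $S^{-1}(X)$ in place of $X$. Then $X[Y]$ is a summand. It contains $XY$, so $[XY]\subseteq X[Y]$.
- Take $V=[XY]$. Then $\{h: Xh\subseteq[XY]\}$ is a summand. It contains $Y$, hence $[Y]$, so $X[Y]\subseteq[XY]$.

Thus $X[Y]=[XY]$. The same result for $H^{\mathrm{op}}$ gives $[X]Y=[XY]$. ∎

**Proof of Theorem A.** By $(*)$ we have $C[k1]=[C]=[k1]C$, which is (1).

Using $(*)$ twice gives

$$[C][D]=\big[[C]D\big]=\big[[CD]\big]=[CD].$$

By (2.1), this is (2), with equality.

In particular $H_{(1)}H_{(1)}=H_{(1)}$. The coalgebra anti-automorphism $S$ permutes the summands and fixes $1$, so it preserves $[k1]=H_{(1)}$. This proves (3). ∎

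**Remark.** The subspace $N$ is a coalgebra counterpart of the ideals $I_X=\{a: Xa\subseteq I\}$ that Skryabin uses to study module algebras [Sk]. Step 3 is modelled on the dual of a familiar step in the Chinese remainder theorem: comaximal ideals $I,J$ with $IJ=JI=0$ have zero intersection.

## 4. Proof of Theorem B

**(i) ⇒ (ii).** The proof of $(*)$ needs only that (3.1) holds for all decompositions of $H$ and of $H^{\mathrm{op}}$. So let $H=U\oplus V$ be a decomposition into subcoalgebras.

Suppose that $1\in S(U)V$. The filtration in the proof of Lemma 1 gives $1\in S(U_0)V_0=\sum S(C)D$, summed over simple $C\subseteq U$ and $D\subseteq V$. A simple subcoalgebra of a sum of subcoalgebras lies in one of them [M1, Lemma 5.6.2]. So $1\in S(C)D$ for one such pair, contrary to (i). Hence $1\notin S(U)V$ for every decomposition.

As in Step 2 of Lemma 2, every nonzero subcoalgebra $Z$ satisfies $1\in ZS(Z)$. Taking $Z=S(C)$ with $C$ simple gives $1\in S(C)S^2(C)$, so $C$ and $S^2(C)$ are linked by (i). The coalgebra automorphism $S^2$ therefore maps each component, and hence each summand, onto itself. Thus $S^{-1}(U)=S(U)$, and (3.1) holds in $H$.

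In $H^{\mathrm{op}}$, both conditions in (3.1) now read $1\notin VS(U)$, with the product taken in $H$. Since $V=S(S(V))$, this is the condition already proved, applied to the decomposition $H=S(V)\oplus S(U)$.

**(ii) ⇒ (iii).** The deduction of Theorem A above used only $(*)$ and the bijectivity of $S$.

**(iii) ⇒ (iv).** This is immediate from (1).

**(iv) ⇒ (i).** Let $C,D$ be simple and not linked. In the notation of Lemma 2, take $U=H_{(1)}$, let $V$ be the sum of the other components, and let $X=S(C)$. The inclusions (3.3) hold, since their proof did not use (3.1).

By (iv), $Q=CH_{(1)}\subseteq H_{(C)}$, so $Q\cap D=0$. Choose a linear form $f$ that equals $\varepsilon$ on $D$ and vanishes on $Q$. For $d\in D$, the second inclusion in (3.3) gives $d=\sum d_1f(d_2)\in N$. Hence $S(C)D\subseteq V$, and so $1\notin S(C)D$. ∎

**Examples.** The conditions of Theorem B are strictly weaker than the dual Chevalley property. Let $k$ have characteristic $2$, and let $A$ be the dual of the group algebra of the symmetric group $\mathfrak S_4$. That group algebra has a single block, and the tensor square of its two-dimensional simple module is not semisimple. So $A$ is link-indecomposable and lacks the dual Chevalley property.

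For any group $\Gamma$, the Hopf algebra $A\otimes k\Gamma$ also lacks that property. Its components are the subcoalgebras $A\otimes g$ for $g\in\Gamma$. It satisfies (i), because $S(A\otimes g)(A\otimes g')=A\otimes g^{-1}g'$.

The conditions are not automatic: Li's example $D(2,2,\sqrt{-1})$ fails (iii) [Li, Section 5.1].

## Appendix. Bijectivity of the antipode

For completeness we prove the known fact that $S$ is bijective when $H$ has the dual Chevalley property. Bijectivity on $H_0$ is due to Larson [La, Theorem 3.3], and the geometric series argument is Takeuchi's [T].

Let $C$ be a simple subcoalgebra. Since $\varepsilon S=\varepsilon$, the subcoalgebra $S(C)$ is nonzero, so $1\in S(C)S^2(C)$. Lemma 1 gives $C\cap S^2(C)\ne0$, whence $C\subseteq S^2(C)$. As $C$ is finite-dimensional, $S^2$ maps $C$ bijectively onto itself. Therefore $S$ is bijective on $H_0$.

Extend $(S|_{H_0})^{-1}$ to a linear map $T:H\to H$. In the convolution algebra $\operatorname{Hom}(H^{\mathrm{cop}},H)$, with unit $e$, each of $T*\mathrm{id}$ and $\mathrm{id}*T$ has the form $e-g$ with $g(H_0)=0$. Since $g^{*m}(H_n)=0$ for $m>n$, such an element has inverse $\sum_{m\ge0}g^{*m}$. So $\mathrm{id}$ is invertible in this algebra, which means that $H^{\mathrm{cop}}$ has an antipode $\bar S$.

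Applying $S$ to $\sum h_2\bar S(h_1)=\varepsilon(h)1$ gives $\sum S\bar S(h_1)\,S(h_2)=\varepsilon(h)1$. Thus $S\bar S$ is a left convolution inverse of $S$ in $\operatorname{Hom}(H,H)$, and so $S\bar S=\mathrm{id}$. Exchanging $H$ and $H^{\mathrm{cop}}$ gives $\bar SS=\mathrm{id}$. ∎
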